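# A short proof of the Kolmogorov bound for triangle counts in $G(n,p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the members of a set family that are contained in a binomial random set, and let $Y$ count the ordered pairs of such members that intersect. We give an elementary proof that the standardised $X$ is within Kolmogorov distance $\sqrt{\operatorname{Var}Y}/\operatorname{Var}X$ of the standard normal law. Röllin's theorem on triangles in $G(n,p)$ follows for all $n$ and $p$, with an explicit constant, from a variance bound for the number of copies of $K_4$ minus an edge. The corresponding theorem for arbitrary subgraphs follows in the same way.

## 1. Introduction

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Write $\operatorname{sd}X=\sqrt{\operatorname{Var}X}$ and
$$
d(X)=\sup_{z\in\mathbb R}\left|\mathbb P\left(\frac{X-\mathbb EX}{\operatorname{sd}X}\le z\right)-\Phi(z)\right|.
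$$
Throughout, $q=1-p$. We give a new proof of the main theorem of Röllin [10], who stated it with an unspecified universal constant in place of $100$.

**Theorem 1.** *Let $T$ be the number of triangles in $G(n,p)$. For all $n\ge3$ and $0<p<1$,*
$$
d(T)\le 100\cdot
\begin{cases}
n^{-1}(1-p)^{-1/2}&\text{if }1/2<p<1,\\
n^{-1}p^{-1/2}&\text{if }n^{-1/2}<p\le1/2,\\
(np)^{-3/2}&\text{if }0<p\le n^{-1/2}.
\end{cases}
$$

### Previous work

Barbour, Karoński and Ruciński [2] proved these rates, and their analogues for every subgraph, in the Wasserstein distance. Krokowski, Reichenbachs and Thäle [8] obtained Kolmogorov bounds that are weaker when $p\to0$. I know of four proofs of Theorem 1.

- Röllin [10] uses a differential equation for the characteristic function, Esseen's smoothing inequality, an inequality for associated variables, and four tables of covariance estimates.
- Privault and Serafin [9] extended the theorem to all subgraphs. They use the discrete Malliavin–Stein method, the multiplication formula for multiple integrals, and estimates of contraction norms.
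- Eichelsbacher and Rednoß [4] extended Röllin's characteristic function argument to all subgraphs.
- Eichelsbacher, Rednoß, Thäle and Zheng [5] gave what I regard as the simplest previous proof, also for all subgraphs. Using a monotonicity argument of Shao and Zhang [11], they prove an abstract bound in terms of discrete Malliavin operators, and then estimate its terms combinatorially.

Janisch's recent bound for dependency graphs [7], applied to the triangle indicators, has order $n^5p^3q/(\operatorname{sd}T)^3$. This gives the rate of Theorem 1 when $p$ is bounded away from $0$, but not when $p\to0$.

### What is new

Let $\Gamma$ be a finite set, and let $(\xi_e)_{e\in\Gamma}$ be independent Bernoulli variables with means $p_e\in(0,1)$. For $S\subseteq\Gamma$ put
$$
I_S=\prod_{e\in S}\xi_e,\qquad p_S=\prod_{e\in S}p_e,
$$
with empty products equal to $1$. Let $\mathcal A$ be a nonempty family of nonempty subsets of $\Gamma$. The letters $A,B$ range over $\mathcal A$, and $A\sim B$ means $A\cap B\ne\emptyset$. Sums over $A\sim B$ are over ordered pairs and include $A=B$.

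**Theorem 2.** *Let $X=\sum_AI_A$ and $Y=\sum_{A\sim B}I_{A\cup B}$. Then*
$$
d(X)\le\frac{\operatorname{sd}Y}{\operatorname{Var}X}.
$$

To my knowledge this inequality, and the resulting proof of Theorem 1, are new. The rates themselves are not.

The proof combines two known ideas in Stein's method. One is the size-bias coupling that plants a member of $\mathcal A$ (see [1, 6]). The other is the observation of Shao and Zhang [11] that increments of the solution of Stein's equation can be bounded by monotonicity. This replaces an integral by values at its two endpoints.

The new point is that, for the planting coupling, the term at the planted endpoint can be rewritten exactly as an expectation in the unplanted model. The two endpoints then give two explicit polynomials in the $\xi_e$, each with mean $\operatorname{Var}X$ and variance at most $\operatorname{Var}Y$. No remainder term is left.

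Thus the proof needs no characteristic functions, smoothing, Malliavin operators, concentration inequalities or induction, and it treats all $p$ at once. It quotes no result from the works above. Sections 2 and 3 are the complete proof of Theorem 1. Section 4 shows that the simplification does not come from restricting to triangles.

## 2. Proof of Theorem 2

Put $\sigma=\operatorname{sd}X$, which is positive because $X$ is not constant, and $W=(X-\mathbb EX)/\sigma$.

### Step 0: Stein's equation

The facts in this step are classical [3, Chapter 2], and we include their proof. The function
$$
m(w)=\frac{\Phi(w)}{\varphi(w)}=\int_0^\infty e^{ws-s^2/2}\,ds
$$
is increasing and convex, and $m'(w)=1+wm(w)$. Fix $z\in\mathbb R$ and define
$$
f(w)=\begin{cases}(1-\Phi(z))\,m(w),&w\le z,\\ \Phi(z)\,m(-w),&w>z,\end{cases}
\qquad g(w)=wf(w),\qquad h(w)=\Phi(z)-\mathbf 1_{\{w\le z\}}.
$$
Then $f$ is continuous and $f'=g-h$ away from $z$. Moreover,
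$$
g\text{ and }h\text{ are nondecreasing, with values in }[\Phi(z)-1,\Phi(z)].\tag{1}
$$
This is clear for $h$. Since $f$ is convex on each side of $z$, the function $g=f'+h$ is nondecreasing on each side. As $g$ is continuous, it is nondecreasing on $\mathbb R$. To the left of $z$ we have $f'\ge0$, so $g\ge\Phi(z)-1$. To the right we have $f'\le0$, so $g\le\Phi(z)$. This proves (1).

### Step 1: Planting

Let $X^A$ and $W^A$ be the values of $X$ and $W$ after setting $\xi_e=1$ for all $e\in A$. Then $W^A=W+D_A/\sigma$, where
$$
D_A=X^A-X=\sum_{B:\,B\sim A}(1-I_{A\cap B})\,I_{B\setminus A}\ \ge\ 0.
$$
Define
$$
U=\sum_Ap_AD_A=\sum_{A\sim B}p_A\,(I_{B\setminus A}-I_B),
\qquad
V=\sum_{A\sim B}(1-p_{A\cap B})\,I_{A\cup B}.
$$
We claim that for every function $u:\mathbb R\to\mathbb R$,
$$
\sum_Ap_A\,\mathbb E[u(W^A)-u(W)]=\sigma\,\mathbb E[Wu(W)],\tag{2}
$$
$$
\sum_Ap_A\,\mathbb E[D_A\,u(W^A)]=\mathbb E[V\,u(W)].\tag{3}
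$$
Indeed, $W^A$ does not depend on $(\xi_e)_{e\in A}$, and $W^A=W$ when $I_A=1$. So for any $S$ disjoint from $A$,
$$
p_A\,\mathbb E[I_S\,u(W^A)]=\mathbb E[I_AI_S\,u(W^A)]=\mathbb E[I_{A\cup S}\,u(W)].
$$
Taking $S=\emptyset$ and summing over $A$ gives (2). Taking $S=B\setminus A$, and noting that $I_{A\cap B}$ is independent of $(I_{B\setminus A},W^A)$, gives
$$
p_A\,\mathbb E[(1-I_{A\cap B})\,I_{B\setminus A}\,u(W^A)]=(1-p_{A\cap B})\,\mathbb E[I_{A\cup B}\,u(W)].
$$
Summing over $A\sim B$ gives (3).

With $u(w)=w$ in (2) and $u=1$ in (3), we obtain
$$
\mathbb EU=\mathbb EV=\sigma^2.\tag{4}
$$

### Step 2: Bounding an integral by its endpoints

We have $f(W^A)-f(W)=\int_W^{W^A}(g-h)$. Since $g$ and $h$ are nondecreasing,
$$
D_A\big(g(W)-h(W^A)\big)\ \le\ \sigma\big(f(W^A)-f(W)\big)\ \le\ D_A\big(g(W^A)-h(W)\big).
$$
Multiply by $p_A$, sum over $A$ and take expectations. By (2), (3) and the definition of $U$,
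$$
\mathbb E[Ug(W)-Vh(W)]\ \le\ \sigma^2\,\mathbb Eg(W)\ \le\ \mathbb E[Vg(W)-Uh(W)].
$$
By (4), this rearranges to
$$
\operatorname{Cov}(U,g(W))-\operatorname{Cov}(V,h(W))
\ \le\ \sigma^2\,\mathbb Eh(W)\ \le\
\operatorname{Cov}(V,g(W))-\operatorname{Cov}(U,h(W)).
$$
By (1), $g(W)$ and $h(W)$ lie in an interval of length $1$, so each has standard deviation at most $1/2$. Also $\mathbb Eh(W)=\Phi(z)-\mathbb P(W\le z)$. As $z$ was arbitrary, the Cauchy–Schwarz inequality gives
$$
d(X)\le\frac{\operatorname{sd}U+\operatorname{sd}V}{2\sigma^2}.\tag{5}
$$

### Step 3: Comparison with $Y$

The variables $\chi_S=\prod_{e\in S}(\xi_e/p_e-1)$, $S\subseteq\Gamma$, are orthogonal, and $\chi_\emptyset=1$. Hence
$$
\operatorname{Var}\sum_Sa_S\chi_S=\sum_{S\ne\emptyset}a_S^2\,\mathbb E\chi_S^2 .
$$
Expanding the product gives $I_R=p_R\sum_{S\subseteq R}\chi_S$ for every $R\subseteq\Gamma$. So a pair $A\sim B$ contributes to the coefficient of $\chi_S$ as follows.

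- In $Y$ it contributes $c=p_{A\cup B}\mathbf 1_{\{S\subseteq A\cup B\}}\ge0$.
- In $V$ it contributes $(1-p_{A\cap B})\,c$, which lies in $[0,c]$.
- In $U$ it contributes $p_{A\cup B}\mathbf 1_{\{S\subseteq B\setminus A\}}-p_Ap_B\mathbf 1_{\{S\subseteq B\}}$, a difference of two numbers in $[0,c]$.

Every coefficient of $U$ or $V$ is therefore at most the corresponding coefficient of $Y$ in absolute value. Thus $\operatorname{sd}U\le\operatorname{sd}Y$ and $\operatorname{sd}V\le\operatorname{sd}Y$, and (5) proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $\Gamma$ be the edge set of $K_n$ and let all $p_e=p$. We identify subgraphs without isolated vertices with their edge sets. For $R,S\subseteq\Gamma$,
$$
\operatorname{Cov}(I_R,I_S)=p^{|R\cup S|}\big(1-p^{|R\cap S|}\big)\le q\,|R\cap S|\,p^{|R\cup S|}.\tag{6}
$$

Let $\mathcal A$ be the family of triangles, so that $X=T$. Put $\mu=\binom n3p^3$ and $x=(n-3)p^2$. Each triangle shares an edge with $3(n-3)$ others, so
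$$
\sigma^2=\mu\,(1-p^3+3qx)\ge q\mu\,(1+3x).\tag{7}
$$

Two distinct triangles with a common edge form a *diamond*, that is, $K_4$ minus an edge. Each diamond contains exactly two triangles. Hence
$$
Y=T+2N,
$$
where $N$ is the number of diamonds in $G(n,p)$. Its mean is $\mathbb EN=6\binom n4p^5=\frac32\mu x$.

If $n=3$, then $N=0$. Otherwise, with $F,F'$ ranging over the diamonds in $K_n$, (6) gives
$$
\operatorname{Var}N\le q\sum_Fp^5\sum_{e\in F}\ \sum_{F'\ni e}p^{|F'\setminus F|}.
$$
Fix $F$ and $e\in F$. A diamond $F'\ni e$ has two vertices besides the ends of $e$. Suppose that $j$ of these are not vertices of $F$. For $j=0,1,2$, the two vertices can be chosen in $1$, $2(n-4)$ and $\binom{n-4}2$ ways respectively, and $F'$ shares at most $5-2j$ edges with $F$. Each choice of vertices carries five diamonds containing $e$. So the innermost sum is at most
$$
5\left(1+2(n-4)p^2+\binom{n-4}2p^4\right)\le5(1+x)^2 .
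$$
Thus $\operatorname{Var}N\le25q(1+x)^2\,\mathbb EN$, and by (7),
$$
\operatorname{Var}(2N)\le150\,q\mu x\,(1+x)^2\le50\,\sigma^2(1+x)^2 .
$$
It follows that $\operatorname{sd}Y\le\sigma+\operatorname{sd}(2N)\le(1+\sqrt{50})(1+x)\,\sigma$. Theorem 2, (7) and $\binom n3\ge n^3/27$ now give
$$
d(T)\le(1+\sqrt{50})\sqrt{\frac{1+x}{q\mu}}\le42\sqrt{\rho},
\qquad\text{where}\quad\rho=\frac{1+np^2}{n^3p^3q}.
$$

It remains to read off the three cases.

- If $p>1/2$, then $n^2q\rho=1/(np^3)+1/p\le8/3+2<5$.
- If $n^{-1/2}<p\le1/2$, then $1+np^2\le2np^2$ and $q\ge1/2$, so $\rho\le4/(n^2p)$.
- If $p\le n^{-1/2}$, then $1+np^2\le2$ and $q\ge1-3^{-1/2}>2/5$, so $\rho\le5/(np)^3$.

Since $42\sqrt5<100$, Theorem 1 follows. ∎

## 4. Arbitrary subgraphs

Theorem 2 also gives the general result of Privault and Serafin [9], which was reproved in [4, 5]. Write $v_J$ and $e_J$ for the numbers of vertices and edges of a graph $J$.

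**Theorem 3.** *Let $H$ be a graph with at least one edge, let $X$ be the number of copies of $H$ in $G(n,p)$, and let*
$$
\psi=\min_{J\subseteq H,\ e_J\ge1}n^{v_J}p^{e_J}.
$$
*There is a constant $C_H$ such that $d(X)\le C_H(q\psi)^{-1/2}$ for all $n\ge v_H$ and $0<p<1$.*

*Proof.* The minimum defining $\psi$ is attained at a graph without isolated vertices. Deleting isolated vertices from $H$ therefore leaves $\psi$ unchanged, and it only rescales $X$. So assume that $H$ has none. Let $\mathcal A$ be the family of copies of $H$ in $K_n$, and put
$$
v=v_H,\qquad k=e_H,\qquad\mu=\mathbb EX,\qquad
L=\frac{n^vp^k}{\psi}=\max_{J\subseteq H,\ e_J\ge1}n^{v-v_J}p^{k-e_J}.
$$

*Upper bound on $\operatorname{Var}Y$.* For every edge set $S$ with $|S|\le3k$,
$$
\sum_{B:\,B\cap S\ne\emptyset}p^{|B\setminus S|}\le CL,\qquad\text{where } C=8^kv!.\tag{8}
$$
Indeed, there are at most $8^k$ possibilities for $J=B\cap S$. Each is isomorphic to a subgraph of $H$ and arises from at most $v!\,n^{v-v_J}$ copies $B$. Each such copy contributes $p^{k-e_J}$.

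Now expand $\operatorname{Var}Y$ over pairs $A\sim B$ and $A'\sim B'$. A term vanishes unless $A'$ or $B'$ meets $A\cup B$. By symmetry, at the cost of a factor $2$, we may assume that $A'$ does. By (6), the term is at most $2kq\,p^{|A\cup B\cup A'\cup B'|}$. Sum over $B'$, then $A'$, then $B$, using (8) each time, and finally sum over $A$. This gives
$$
\operatorname{Var}Y\le4kq\mu\,(CL)^3 .
$$

*Lower bound on $\operatorname{Var}X$.* Fix $A$, and choose $J\subseteq A$ attaining the maximum in $L$. Every set of $v$ vertices containing those of $J$ carries a copy $B\supseteq J$ of $H$. There are $\binom{n-v_J}{v-v_J}\ge(n/v)^{v-v_J}$ such sets, and each such $B$ has $|B\setminus A|\le k-e_J$. By the equality in (6),
$$
\operatorname{Var}X\ge q\sum_Ap^k\sum_{B:\,B\sim A}p^{|B\setminus A|}\ge v^{-v}q\mu L .
$$

Theorem 2 now gives $d(X)\le C'\sqrt{L/(q\mu)}$, where $C'$ depends only on $H$. Finally, $\mu\ge\binom nvp^k\ge v^{-v}L\psi$, which completes the proof. ∎
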